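\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cr}{C_r^*}
\newcommand{\PHP}{\mathrm P_{\mathrm{PHP}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}

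\title[$C^*$-selflessness for Burnside groups of even exponent]
{$C^*$-selflessness for free Burnside groups of even exponent and their subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n$ be a sufficiently large integer that is odd or divisible by $2^9$. We prove that the free Burnside group $B(m,n)$, $m\geq2$, has Ozawa's property $\PHP$ and is therefore completely $C^*$-selfless. This extends a theorem of Cascioli to even exponents. More generally, a nontrivial subgroup of $B(m,n)$ has these properties exactly when it is ICC, and the reduced $C^*$-algebra of every subgroup has stable rank one. In infinite rank we obtain a criterion valid for every exponent $n\geq2$: the group $B(\infty,n)$ has property $\PHP$ if and only if its amenable radical is trivial. The same holds for all nontrivial relatively free groups of infinite rank.
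\end{abstract}
\maketitle

\section{Introduction}

A tracial $C^*$-algebra is selfless in the sense of Robert \cite{Robert} if it sits existentially in its reduced free product with itself. For reduced group $C^*$-algebras this implies simplicity, uniqueness of the trace, stable rank one and strict comparison. Whether every $C^*$-simple group is $C^*$-selfless is an open problem \cite[Problem~XCI]{STW}. A principal tool for verifying selflessness is Ozawa's combinatorial property $\PHP$, which yields the stronger \emph{complete selflessness} \cite{Ozawa}.

We consider the free Burnside groups
\[
 B(m,n)=F_m/\langle\!\langle w^n:w\in F_m\rangle\!\rangle,
 \qquad 2\leq m\leq\infty,
\]
where $\infty$ stands for countably infinite rank. They are infinite for large odd $n$ by the work of Novikov and Adian \cite{Adian}, and for large even $n$ by the work of Ivanov \cite{Ivanov} and Lysenok \cite{Lysenok}. Call $n$ \emph{admissible} if it is odd or divisible by $2^9$. Ivanov's structure theory covers all large admissible exponents.

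For large odd $n$, Olshanskii and Osin \cite{OO} proved that $B(m,n)$ is $C^*$-simple. Cascioli \cite{Cascioli} recently established property $\PHP$ for every odd $n\geq557$, using canonical forms for odd exponents and a counting method from \cite{CST}. Our first theorem adds the even exponents, including all large powers of two. In both parities it also determines exactly which subgroups are selfless. Recall that a nontrivial group is \emph{ICC} if every nonidentity element has infinitely many conjugates.

\begin{maintheorem}\label{thm:main}
There is an integer $n_0$ such that the following hold for every admissible $n\geq n_0$ and every $2\leq m\leq\infty$.
\begin{enumerate}
\item The group $B(m,n)$ has property $\PHP$, and hence is completely $C^*$-selfless.
\item For every nontrivial subgroup $G\leq B(m,n)$, the following are equivalent: $G$ is ICC; $G$ is $C^*$-simple; $G$ is completely $C^*$-selfless; $G$ has property $\PHP$.
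\item Every subgroup $G\leq B(m,n)$ that is not locally finite has a finite normal subgroup $R$ such that $G/R$ has property $\PHP$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:rank}
Let $n\geq n_0$ be admissible and let $G$ be any subgroup of $B(m,n)$. Then $\Cr(G)$ has stable rank one. If $G$ is not locally finite, then $\Cr(G)$ is pure. If $G$ is ICC, then $\Cr(G)$ is simple and has strict comparison by its unique trace.
\end{maincorollary}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:main} and \cite[Theorem~3.1]{Robert}. If $G$ is locally finite, then $\Cr(G)$ is an AF algebra. Otherwise all finite-index subgroups of $G/R$ have property $\PHP$ by \cite[Proposition~2.3]{Flores}, so their reduced twisted group $C^*$-algebras are selfless \cite[Theorem~A]{FKOP}. By the extension theorem of \cite{FKOP}, this condition on $G/R$, with $R$ finite, makes $\Cr(G)$ pure and of stable rank one.
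\end{proof}

In infinite rank, no hypothesis on the exponent is needed. Write $\Rad(G)$ for the amenable radical of $G$, which is trivial whenever $G$ is $C^*$-simple.

\begin{maintheorem}\label{thm:variety}
Let $\mathbb F$ be a free group of infinite rank in an arbitrary variety of groups. If $\mathbb F$ is nonamenable, then $\mathbb F/\Rad(\mathbb F)$ has property $\PHP$. In particular, for every $n\geq2$, the group $B(\infty,n)$ is completely $C^*$-selfless if and only if its amenable radical is trivial.
\end{maintheorem}

Every $n\geq2^8n_0$ has an admissible divisor at least $n_0$. Thus $B(\infty,n)$ is nonamenable, and has property $\PHP$ modulo its amenable radical, for all sufficiently large $n$.

Selflessness was previously known for acylindrically hyperbolic groups with trivial finite radical \cite{AGKEP,Ozawa}, for $C^*$-simple linear groups \cite{Vigdorovich}, and for various groups of homeomorphisms \cite{Arimoto,BruceGeffen}. For even $n$ we know of no earlier proof even of the $C^*$-simplicity of $B(m,n)$. Our argument also shows that $C^*$-simplicity implies property $\PHP$ for nontrivial subgroups of suitable periodic quotients of any non-elementary hyperbolic group; see Theorem~\ref{thm:witnesses}.

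The results have two limitations. The constant $n_0$ is not explicit, so we do not lower the bound $557$ for the group $B(m,n)$ itself when $n$ is odd. We also do not decide whether $B(m,n)$ is $C^*$-selfless for \emph{all} large $n$. Remark~\ref{rem:twice-odd} shows that the structure theory used here is false when $n\equiv2\pmod4$.

\subsection*{Proof strategy}

Following \cite{Cascioli}, we obtain Ozawa's sets by orienting most of the connections $(x,y_ix)$ and discarding the rest. We isolate a sparsity condition on the witnesses $y_1,\ldots,y_N$ that makes this possible. It forbids finite subgraphs in which walks without backtracking can branch at every second step.

For Theorem~\ref{thm:main}, we use the approximation of Burnside groups by hyperbolic groups due to Delzant and Gromov \cite{DG}, extended to even exponents by Coulon \cite{Coulon}. At a late stage of the approximation, any prescribed elements almost fix the base point. A Margulis lemma then produces witnesses of uniformly bounded displacement pointing in different directions. Finite subgroups have unbounded order when $n$ is even, but this step only requires that no locally finite subgroup be confined. A forbidden subgraph unfolds to a branching tree in the approximating space. We prune this tree so that it survives the next quotient, while its branching increases. Its image in the Burnside group is then infinite, a contradiction. The principle that paths survive if they have short overlaps with relator axes also underlies the growth estimates for odd exponents in \cite{CoulonGrowth,CS}.

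For Theorem~\ref{thm:variety}, the witnesses are unused free generators. We send them to random elements that contract the Furstenberg boundary, and exclude forbidden subgraphs by a double count. No small cancellation theory is involved.

\section{Preliminaries and the combinatorial criterion}

\subsection{Subgroups of free Burnside groups}

Let $2\leq m<\infty$ and let $n\geq2^{48}$ be admissible. Let $D$ be the dihedral group of order $2n$ and $D_{(2)}$ a Sylow $2$-subgroup of $D$. We use the following facts.
\begin{enumerate}
\item[(B1)] The group $B(m,n)$ is infinite and has trivial center. Each of its finite subgroups embeds in $D\times D_{(2)}^{\ell}$ for some $\ell$.
\item[(B2)] A finite subgroup that is not a $2$-group has finite centralizer.
\item[(B3)] Every infinite locally finite subgroup lies in a unique maximal locally finite subgroup.
\item[(B4)] The group $B(m,n)$ contains a copy of $B(\infty,n)$.
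\end{enumerate}
Fact (B1) is part of \cite[Theorem~A]{Ivanov}. For even $n$, facts (B2)--(B4) are due to Ivanov and Olshanskii \cite{IO}. For odd $n$, finite subgroups and centralizers of nonidentity elements are cyclic \cite{Adian}, which gives (B2) and (B3), and (B4) is proved in \cite{Shirvanyan}.

By Dietzmann's lemma, a nontrivial periodic group is ICC exactly when it has no nontrivial finite normal subgroup.

\subsection{Confined subgroups and boundaries}

A subgroup $E\leq G$ is \emph{confined} if some finite subset of $G\setminus\{1\}$ meets every conjugate of $E$. A $C^*$-simple group has no amenable confined subgroup \cite{Kennedy}.

\begin{lemma}\label{lem:compact}
Suppose that $G$ has no confined locally finite subgroup, and let $Q\subseteq G\setminus\{1\}$ be finite. There is a finite set $Z\subseteq G$ such that every finite subgroup of $G$ is disjoint from $\gamma^{-1}Q\gamma$ for some $\gamma\in Z$.
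\end{lemma}

\begin{proof}
The locally finite subgroups form a closed subset of $\{0,1\}^G$. By hypothesis it is covered by the open sets $\{E:E\cap\gamma^{-1}Q\gamma=\varnothing\}$, $\gamma\in G$. Take a finite subcover.
\end{proof}

A \emph{$G$-boundary} is a compact $G$-space $X$ such that the orbit closure of every probability measure contains all point masses. A boundary with more than one point has no isolated points. The kernel of the action on the Furstenberg boundary is $\Rad(G)$ \cite{Furman}. We need the following standard form of contraction.

\begin{lemma}\label{lem:contract}
Let $U$ be a nonempty open subset of a $G$-boundary $X$. There is a finitely supported probability measure $\nu$ on $G$ such that $\nu\{g:g\xi\in U\}\geq9/10$ for all $\xi\in X$.
\end{lemma}

\begin{proof}
Choose a continuous function $0\leq f\leq\ind_U$ attaining the value $1$. If no convex combination of translates of $f$ exceeded $9/10$ everywhere, the Hahn--Banach theorem would give a probability measure $\omega$ with $\int f(g\xi)\,d\omega(\xi)\leq9/10$ for all $g$. This is impossible on a boundary.
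\end{proof}

\subsection{Ozawa's combinatorial property}

\begin{definition}[{\cite[Section~8]{Ozawa}}]
A group $G$ has property $\PHP$ if the following holds for each finite $F\subseteq G$, each $\varepsilon>0$ and all sufficiently large $N$. There are $y_i\in G$ and $C_i\subseteq D_i\subseteq G$, $1\leq i\leq N$, such that the sets
\begin{equation}\label{eq:disjoint}
 fC_i,\qquad fy_i^{-1}(G\setminus D_i)\qquad(f\in F,\ 1\leq i\leq N)
\end{equation}
are pairwise disjoint as an indexed family, and each $x\in G$ belongs to $D_i\cup y_i^{-1}(G\setminus C_i)$ for at most $\varepsilon\sqrt N$ indices $i$.
\end{definition}

\begin{theorem}[Ozawa, {\cite[Theorem~14]{Ozawa}}]\label{thm:ozawa}
If $G$ has property $\PHP$, then $\Cr(G)$ is completely selfless with respect to its canonical trace.
\end{theorem}

To verify $\PHP$, it suffices to arrange \eqref{eq:disjoint} while bounding
\[
 \operatorname{cost}(x)=\sum_{i=1}^N\ind_{D_i}(x)+\sum_{i=1}^N\ind_{y_i^{-1}(G\setminus C_i)}(x)
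\]
independently of $x$ and $N$.

\section{Sparse connections and Ozawa's sets}

This section adapts \cite[Section~4]{Cascioli}. We replace cosets of finite subgroups by pairs, so that torsion plays no role, and matchings by graphs of bounded degree.

\subsection{Pairings and sparsity}

Fix a tuple $\mathbf y=(y_1,\ldots,y_N)$ in a group $G$. For each $i$ and $x\in G$, the \emph{connection} $(i,x)$ is an edge with first endpoint $x$ and second endpoint $y_ix$. A \emph{half-edge} is a pair $(x,z)$, where $z$ is one of the $2N$ formal letters $y_i^{\pm1}$. It \emph{starts} at $x$ and \emph{arrives} at $zx$. Each connection consists of two opposite half-edges $(x,z)$ and $(zx,z^{-1})$.

For $s\neq1$, an \emph{$s$-pairing} is a partition of $G$ into cells, each of which is a singleton or a pair $\{x,sx\}$. Its \emph{cell graph} has the cells as vertices and the connections as edges. Loops and multiple edges are allowed, and the degree of a cell in a subgraph counts the half-edges starting in it. Forests have neither loops nor multiple edges.

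\begin{definition}
Let $K\geq1$ be an integer. A nonempty finite graph is \emph{$K$-branching} if all its vertices have degree at least two and every edge has an endpoint of degree greater than $K$. Such endpoints are called \emph{heavy}. The tuple $\mathbf y$ is \emph{$(s,K)$-sparse} if no cell graph of an $s$-pairing has a $K$-branching subgraph.
\end{definition}

The next argument is familiar from edge partitions of planar graphs; compare \cite{He}.

\begin{lemma}\label{lem:forest}
If $\mathbf y$ is $(s,K)$-sparse, then the edges of the cell graph of any $s$-pairing can be partitioned into a forest $\mathcal T$ and a graph $\mathcal M$ of maximum degree at most $K$.
\end{lemma}

\begin{proof}
A violation of either requirement involves finitely many edges. By compactness, it suffices to treat the subgraph spanned by a finite set of edges, and we induct on their number. By sparsity, some edge either has an endpoint of degree one or has both endpoints of degree at most $K$. Remove it and partition the remaining edges. Then add it to $\mathcal T$ in the first case and to $\mathcal M$ in the second.
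\end{proof}

\subsection{Witnesses from sparsity}

\begin{proposition}\label{prop:criterion}
Let $G$ be a nontrivial group. Suppose that for every finite $P\subseteq G\setminus\{1\}$ there is $K$ such that, for every $N$, some $N$-tuple is $(s,K)$-sparse for all $s\in P$. Then $G$ has property $\PHP$.
\end{proposition}

\begin{proof}
Let $F$ be finite, with $|F|\geq2$ without loss of generality. Put $P=F^{-1}F\setminus\{1\}$ and take $K$ and $\mathbf y$ from the hypothesis. For $s\in P$, the pairs $\{x,sx\}$ form a graph of maximum degree at most two, which is a union of three matchings. Hence there are $r=3|P|$ pairings such that each of these pairs, for each $s\in P$, is a cell of one of them. A set meeting every cell of every pairing at most once has pairwise disjoint $F$-translates.

Apply Lemma~\ref{lem:forest} to each pairing, and discard all connections in $\mathcal M_1\cup\cdots\cup\mathcal M_r$. At most $rK$ discarded half-edges start at any point. The set $\mathcal E$ of remaining connections is a forest in each of the $r$ cell graphs. We combine these forests as in \cite{Cascioli}.

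Root each component of the $j$th forest and orient its edges away from the root. This orients $\mathcal E$ so that each cell of the $j$th pairing receives at most one edge. Let $T$ be a component of the graph $(G,\mathcal E)$. Following incoming edges backwards from a point of $T$ decreases the distance from its cell to the root, so it ends at a point with no incoming edge. Adjacent points lead to the same final point. Thus exactly one point $v_j(T)$ of $T$ is not a head in the $j$th orientation.

Use the first orientation, and in each $T$ discard also the edges with head in $\{v_2(T),\ldots,v_r(T)\}$. The retained connections have distinct heads. The set $W$ of these heads consists of points that are heads in all $r$ orientations, so it meets every cell at most once. Define
\begin{align*}
 C_i&=\{y_ix:(i,x)\text{ is retained and has head }y_ix\},\\
 D_i&=C_i\cup\{y_ix:(i,x)\text{ is discarded}\}.
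\end{align*}
Then $y_i^{-1}(G\setminus D_i)$ consists of the points $x$ for which $(i,x)$ is retained with head $x$. These sets and the $C_i$ partition $W$, which proves \eqref{eq:disjoint}. Finally, $\operatorname{cost}(x)$ counts the retained connections with head $x$ and the discarded half-edges starting at $x$. Hence
\[
 \operatorname{cost}(x)\leq1+rK+(r-1)=r(K+1),
\]
independently of $N$.
\end{proof}

\section{Application to free Burnside groups}

For a group $\Gamma$, let $\Gamma^n$ be the subgroup generated by its $n$th powers. The following theorem is proved in Appendix~\ref{sec:geometry}.

\begin{theorem}[Common sparse witnesses]\label{thm:witnesses}
Let $\Gamma$ be a non-elementary hyperbolic group. There are positive integers $\kappa,n_1$, with $\kappa=128$ if $\Gamma$ is free, with the following property. Suppose that $n\geq n_1$ and that
\begin{equation}\label{eq:exponent}
 \kappa\text{ divides }n,\quad\text{or}\quad n\text{ is odd and }\Gamma\text{ is torsion-free}.
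\end{equation}
Let $H\leq\Gamma/\Gamma^n$, let $R$ be a finite normal subgroup of $H$, and suppose that $G=H/R$ is nontrivial and has no confined locally finite subgroup. Then, for every finite $P\subseteq G\setminus\{1\}$ and every $N\geq1$, some $N$-tuple in $G$ is $(s,3)$-sparse for all $s\in P$.
\end{theorem}

By Proposition~\ref{prop:criterion}, such a group $G$ has property $\PHP$. This applies in particular to every nontrivial $C^*$-simple subgroup of $\Gamma/\Gamma^n$. For free Burnside groups, the hypothesis on confined subgroups can be checked algebraically. In the next two lemmas, $2\leq m<\infty$ and $n\geq2^{48}$ is admissible.

\begin{lemma}\label{lem:confined}
Suppose that $H\leq B(m,n)$ is not locally finite, and let $R$ be its largest locally finite normal subgroup. Then $R$ is finite, and $H/R$ has no confined locally finite subgroup.
\end{lemma}

\begin{proof}
We claim that for every locally finite $E\leq H$ and every $r$, there are $h_1,\ldots,h_r\in H$ such that $h_iEh_i^{-1}\cap h_jEh_j^{-1}$ is finite for $i\neq j$. Let $E'$ be a maximal locally finite subgroup of $B(m,n)$ containing $E$. It is self-normalizing, since $E'\langle g\rangle$ is locally finite whenever $g$ normalizes $E'$. As $H$ is not locally finite, $H\cap E'$ has infinite index in $H$. Choose the $h_i$ in distinct left cosets. The groups $h_iE'h_i^{-1}$ are distinct maximal locally finite subgroups, so (B3) proves the claim. Taking $E=R$ shows that $R$ is finite.

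Suppose that every conjugate of a locally finite subgroup of $G=H/R$ meets a finite set $P\subseteq G\setminus\{1\}$. Applying the claim to its preimage gives conjugates $E_1,\ldots,E_{|P|+1}$ for which $\Omega=\bigcup_{i\neq j}(E_i\cap E_j)$ is finite. For every $g\in G$, two of the groups $gE_ig^{-1}$ contain the same $s\in P$, and then $g^{-1}sg\in\Omega$. Thus $G$ is covered by finitely many cosets of the centralizers $C_G(s)$, $s\in P$. By B.~H.~Neumann's covering lemma, one of these centralizers has finite index. Dietzmann's lemma now gives a nontrivial finite normal subgroup of $G$, contradicting the choice of $R$.
\end{proof}

\begin{lemma}\label{lem:icc}
The group $B(m,n)$ is ICC, and none of its locally finite subgroups is ICC.
\end{lemma}

\begin{proof}
By (B1), the elements of odd order in any finite subgroup form a normal subgroup of order at most $n$.

Suppose that $V$ is a minimal nontrivial finite normal subgroup of $B=B(m,n)$. Its centralizer has finite index, so $V$ is a $2$-group by (B2), and is elementary abelian by minimality. If $g$ has odd order, the observation above, applied to $V\langle g\rangle$, shows that $g$ centralizes $V$. Hence $B/C_B(V)$ is a finite $2$-group. It fixes a nonidentity element of $V$, although the center of $B$ is trivial. Thus $B$ is ICC.

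Let $E$ be a nontrivial locally finite subgroup. Its elements of odd order form a finite normal subgroup. If this subgroup is trivial, all finite subgroups of $E$ embed in powers of $D_{(2)}$, so they are nilpotent of bounded class. Then $E$ is nilpotent and has nontrivial center. In either case $E$ is not ICC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_1$ from Theorem~\ref{thm:witnesses} with $\Gamma=F_2$, and put $n_0=\max\{n_1,2^{48}\}$. Each $B(m,n)$ is a retract of $B(\infty,n)$, so by (B4) we may regard all groups in the statement as subgroups of $B(2,n)$.

Assertion (3) follows from Lemma~\ref{lem:confined}, Theorem~\ref{thm:witnesses} and Proposition~\ref{prop:criterion}. An ICC subgroup is not locally finite by Lemma~\ref{lem:icc} and has no nontrivial finite normal subgroup, so it has property $\PHP$ by (3). Property $\PHP$ implies complete selflessness by Theorem~\ref{thm:ozawa}. This implies $C^*$-simplicity, which implies ICC. We have proved (2). Finally, $B(m,n)$ is ICC for finite $m$ by Lemma~\ref{lem:icc}, and so is the increasing union $B(\infty,n)$. This gives (1).
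\end{proof}

\begin{remark}[Twice an odd exponent]\label{rem:twice-odd}
The description of finite subgroups in (B1) fails for $n=2k$ with $k\geq3$ odd. Map the free generators $a,b$ of $B(2,n)$ to the lamp and the shift in $\mathbb Z/2\wr\mathbb Z/k$. Start with $g=a^k$ and $h=b$, and write $g_i=h^igh^{-i}$. Suppose that $g_0,\ldots,g_j$ commute pairwise, and put $r=g_0g_{j+1}$. Some power $c$ of $r^2$ conjugates $g_{j+1}=g_0r$ to $g_0r^k$, which commutes with $g_0,\ldots,g_j$. The element $c$ centralizes $g_1,\ldots,g_j$ and is trivial in the wreath product. Replacing $h$ by $ch$ therefore makes $g_0,\ldots,g_{j+1}$ commute without changing the image of $h$. After $n$ steps, $\langle g,h\rangle$ is finite and maps onto $\mathbb Z/2\wr\mathbb Z/k$. Its elements of odd order do not form a subgroup.
\end{remark}

\section{Application to relatively free groups}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
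Put $G=\mathbb F/\Rad(\mathbb F)$. This nontrivial group acts faithfully on its Furstenberg boundary $X$. Let $P\subseteq G\setminus\{1\}$ be finite. Write its elements as words in finitely many free generators, and let $y_1,\ldots,y_N$ be the images of $N$ further generators.

Every assignment of values in $G$ to the $y_i$ extends to an endomorphism of $G$ fixing $P$. Indeed, lift the assignment to $\mathbb F$, fix the generators used in $P$, and map the remaining generators onto the whole basis. The resulting endomorphism of $\mathbb F$ is surjective, so it maps $\Rad(\mathbb F)$ into itself.

Fix $s\in P$. By Proposition~\ref{prop:criterion}, it suffices to show that $\mathbf y$ is $(s,K)$-sparse for some $K$ independent of $N$.

\emph{A random endomorphism.}
Choose a nonempty open set $U\subseteq X$ with $sU\cap U=\varnothing$, and disjoint nonempty open sets $U_1,\ldots,U_{400}\subseteq U$. Let $\nu_c$ be the measure given by Lemma~\ref{lem:contract} for $U_c$. Choose $2N$ independent pairs $(c_i^\pm,g_i^\pm)$, each by taking $c$ uniformly in $\{1,\ldots,400\}$ and then $g$ according to $\nu_c$. Let $\varphi$ be an endomorphism with
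\[
 \varphi(s)=s,\qquad\varphi(y_i)=g_i^+(g_i^-)^{-1}.
\]
The letter $z=y_i^{\pm1}$ has \emph{color} $c(z)=c_i^\pm$ and \emph{type} $(c(z),\varphi(z))$. The colors of distinct letters are independent, as are the types of letters with distinct indices. All types have the same distribution $\pi$, whose finite support $\Theta$ does not depend on $N$. Conditioning on $c_i^+$ and $g_i^-$ gives
\begin{equation}\label{eq:types}
 \pi\{(c,g):g\xi\notin U_c\}\leq\tfrac1{10}\qquad\text{for every }\xi\in X.
\end{equation}

Put $K=400|\Theta|$, and suppose that the cell graph of an $s$-pairing has a $K$-branching subgraph $\Delta$. From now on, degrees and half-edges refer to $\Delta$. Fix $\xi_0\in X$, and call $(x,z)$ \emph{good} if $\varphi(zx)\xi_0\in U_{c(z)}$.

\emph{Good half-edges leaving a heavy cell.}
Suppose that $d_x$ half-edges start at the point $x$, and let $n_\theta$ of them have a letter of type $\theta$. Whatever the point $\varphi(x)\xi_0$ may be, \eqref{eq:types} shows that at most
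\[
 \frac{d_x}{10}+\sum_{\theta\in\Theta}|n_\theta-\pi(\theta)d_x|
\]
of these half-edges fail to be good. The variable $n_\theta$ has mean $\pi(\theta)d_x$ and is a sum of independent variables with values in $\{0,1,2\}$, so its variance is at most $2\pi(\theta)d_x$. By Cauchy--Schwarz, the displayed sum over $\Theta$ has expectation at most $\sqrt{2|\Theta|d_x}$. A cell has at most two points. If its degree is $d>K$, the expected number of good half-edges starting in it is therefore at least
\begin{equation}\label{eq:leaving}
 \tfrac9{10}d-2\sqrt{|\Theta|d}\geq\tfrac45d.
\end{equation}

\emph{Good half-edges arriving at a cell.}
Let $J$ be the number of good half-edges arriving at a given cell of degree $d$. Since $\varphi(s)=s$ and $sU\cap U=\varnothing$, they all arrive at the same point. They therefore have distinct letters and, as the $U_c$ are disjoint, the same color. Hence $\mathbb E[J(J-1)]\leq d^2/400$. Using $J\leq1+\sqrt{J(J-1)}$, we obtain
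\begin{equation}\label{eq:arriving}
 \mathbb E[J]\leq1+\frac d{20}.
\end{equation}

\emph{The double count.}
Let $\Sigma>0$ be the sum of the degrees of the heavy cells. Every edge has a heavy endpoint, so the other degrees sum to at most $\Sigma$. All degrees are at least two, so $\Delta$ has at most $\Sigma/400+\Sigma/2$ vertices. Summing \eqref{eq:leaving} and \eqref{eq:arriving} gives
\[
 \frac45\Sigma\leq\frac\Sigma{400}+\frac\Sigma2+\frac{2\Sigma}{20},
\]
a contradiction. Thus $G$ has property $\PHP$. The final assertion follows from Theorem~\ref{thm:ozawa}, since selfless groups are $C^*$-simple.
\end{proof}

\appendix

\section{Sparse witnesses via hyperbolic approximations}\label{sec:geometry}

We prove Theorem~\ref{thm:witnesses}. After recalling the approximation sequence, we show that branching trees have infinite image in the periodic quotient, and then construct the witnesses.

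\subsection{The approximation sequence}

Write $\gp xyt=\frac12(d(x,t)+d(y,t)-d(x,y))$ for the Gromov product, which is $1$-Lipschitz in each variable. A space is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyperbolic}
 \gp xzt\geq\min\{\gp xyt,\gp yzt\}-\delta
\end{equation}
for all $x,y,z,t$. We write $Y^{+r}$ for the $r$-neighborhood of a subset $Y$.

Let $X$ be a length space, $\mathcal Y$ a family of subsets, and $\lambda,\rho>0$. Rescale $X$ by $\lambda$ and attach a hyperbolic cone of radius $\rho$ along each $Y\in\mathcal Y$. The \emph{cone-off metric} $\dot d$ induced on $X$ is the infimum of the lengths of finite chains in $X$ built from two kinds of steps. An ordinary step from $x$ to $x'$ has length $\lambda d(x,x')$. A cone step joins two points of some $Y\in\mathcal Y$ and has length $\mu(\lambda d_Y(x,x'))$, where $d_Y\geq d$ is the length metric of $Y$ and
\[
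 \sinh\frac{\mu(t)}2=\sinh\rho\,\sin\Bigl(\frac12\min\Bigl\{\pi,\frac t{\sinh\rho}\Bigr\}\Bigr).
\]
Thus $\dot d\leq\lambda d$. The function $\mu$ is nondecreasing, and for $\rho\geq1$ it satisfies
\begin{equation}\label{eq:mu}
 \mu(t)\geq(1-\eta)t\qquad(0\leq t\leq\eta),\qquad\text{where }\eta=10^{-3}.
\end{equation}

\begin{theorem}[Delzant--Gromov, Coulon]\label{thm:approx}
Let $\Gamma$ be a non-elementary hyperbolic group. There are an integer $\kappa$, equal to $128$ if $\Gamma$ is free, and constants $\delta>0$, $\rho\geq1$, $A\geq1000\delta$ with the following property. For every $\lambda_0>0$ and every sufficiently large $n$ satisfying \eqref{eq:exponent}, there are $\lambda\in(0,\lambda_0]$ and surjections
\[
 \Gamma=\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots
\]
with direct limit $\Gamma/\Gamma^n$. Each $\Gamma_k$ acts isometrically and metrically properly on a $\delta$-hyperbolic length space $X_k$, preserving a family $\mathcal Y_k$ of subsets, and the following hold.
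\begin{enumerate}
\item[(G1)] If two points at distance greater than $A$ are both moved by at most $10\delta$ by every element of a finite set $U\subseteq\Gamma_k$, then $\langle U\rangle$ is virtually cyclic.
\item[(G2)] Let $Y\in\mathcal Y_k$. Then $d(x,Y)\leq\gp y{y'}x+A$ for all $y,y'\in Y$ and $x\in X_k$. Any three points of $Y$ can be ordered so that $\gp{y'}{y''}y\leq A$. If $Y'\in\mathcal Y_k$ differs from $Y$, then $\diam(Y^{+r}\cap Y'^{+r})\leq2r+A$ for all $r\geq0$.
\item[(G3)] Let $\dot d$ be the cone-off metric of $(X_k,\mathcal Y_k,\lambda,\rho)$ and let $\Lambda_k=\ker(\Gamma_k\to\Gamma_{k+1})$. Then $\dot d(gx,x)\geq1000\delta$ for all $x\in X_k$ and $g\in\Lambda_k\setminus\{1\}$. There is an equivariant map $\zeta:X_k\to X_{k+1}$ with
\[
 d(\zeta x,\zeta x')=\inf_{g\in\Lambda_k}\dot d(gx,x').
\]
\end{enumerate}
\end{theorem}

This statement collects the metric content of the small cancellation theorem in \cite[Section~4]{Coulon} and of the induction step, with its proof and applications, in \cite[Section~5]{Coulon}. For odd exponents see \cite{DG,CoulonOdd} and \cite[Section~10]{CS}. In the notation of those papers, $\delta$ is $\delta_1$, and $\lambda$ is the rescaling factor, which tends to zero as the critical exponent grows. Property (G1) is the bound, independent of $k$ and $n$, on the invariant $A(\Gamma_k,X_k,400\delta_1)$.

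The members of $\mathcal Y_k$ are the cylinders of the short primitive loxodromic elements whose $n$th powers are killed at step $k$. They are uniform neighborhoods of uniform quasi-geodesic lines, which gives the first two assertions in (G2). The third is the overlap bound that verifies the small cancellation condition, read before rescaling. Finally, $X_{k+1}$ is the quotient of the cone-off by $\Lambda_k$. Nontrivial elements of $\Lambda_k$ move points of $X_k$ by at least $\rho/5$ in the cone-off, and $\rho$ is far larger than $5000\delta$. This is (G3).

We fix
\begin{equation}\label{eq:constants}
 L=50A,\qquad M=\lceil L/\delta\rceil,\qquad
 \lambda_0=\frac{\eta\min\{1,\delta\}}{10ML},
\end{equation}
and choose $n_1$ so that Theorem~\ref{thm:approx} applies with this $\lambda_0$ for $n\geq n_1$. Fix such an $n$. Choose base points $o\in X_k$ compatible with the maps $\zeta$, and write $|g|=d(o,go)$ for $g\in\Gamma_k$. Passing to $\Gamma_{k+1}$ multiplies $|g|$ by at most $\lambda$.

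\subsection{Trees survive in the periodic quotient}

We first record the usual local-to-global estimate.

\begin{lemma}\label{lem:path}
Let $a\geq0$, and let $x_0,\ldots,x_t\in X_k$ satisfy $d(x_{i-1},x_i)\geq2a+100\delta$ for $1\leq i\leq t$ and $\gp{x_{i-1}}{x_{i+1}}{x_i}\leq a$ for $0<i<t$. Then
\[
 d(x_0,x_i)\geq d(x_0,x_{i-1})+98\delta,\qquad
 \gp{x_0}{x_t}{x_i}\leq a+2\delta\qquad(1\leq i\leq t).
\]
\end{lemma}

\begin{proof}
If $\gp{x_0}{x_i}{x_{i-1}}\leq a+\delta$, which holds for $i=1$, then $\gp{x_0}{x_{i-1}}{x_i}\geq a+99\delta$. For $i<t$, inequality \eqref{eq:hyperbolic} then forces $\gp{x_0}{x_{i+1}}{x_i}\leq a+\delta$. By induction these bounds hold throughout, and the first estimate follows. Symmetrically, $\gp{x_t}{x_{i+1}}{x_i}\geq a+99\delta$. Applying \eqref{eq:hyperbolic} twice at $x_i$, along $x_{i-1},x_0,x_t,x_{i+1}$, gives the second estimate.
\end{proof}

\begin{definition}
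A \emph{$b$-tree of level $k$} is a rooted tree in which every vertex $v$ has exactly $b$ children and carries a label $g_v\in\Gamma_k$, subject to the following condition. For some $a\geq0$, the points $x_v=g_vo$ satisfy
\[
 2a+100\delta\leq d(x_u,x_v)\leq L,\qquad\gp{x_u}{x_w}{x_v}\leq a
\]
whenever $u,w$ are distinct neighbors of $v$.
\end{definition}

Lemma~\ref{lem:path} applies along every simple path in such a tree.

\begin{lemma}[Pruning]\label{lem:prune}
Given a $b$-tree of level $k$ with $b\geq3$, there is a $(b+1)$-tree of level $k+1$ whose labels are images of labels of the given tree.
\end{lemma}

\begin{proof}
Say that a vertex $v$ is \emph{near} $Y\in\mathcal Y_k$ if $d(x_v,Y)<2L$. By Lemma~\ref{lem:path}, vertices at least $M-1$ edges apart give points at distance at least $98(M-1)\delta>10L$.

\emph{Leaving the cylinders.}
We mark certain vertices at depths $0,M,2M,\ldots$, starting with the root. Let $v$ be marked. If $v$ is not the root, let $v^-$ be its ancestor $M$ levels above. Since $10L>4L+A$, property (G2) shows that at most one $Y_v\in\mathcal Y_k$ has both $v^-$ and $v$ near it.

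Through each of the $b^2$ grandchildren of $v$, choose one descendant $M$ levels below $v$. Any three of these candidates $w_1,w_2,w_3$ span a tripod whose center $c$ is $v$ or a child of $v$. Lemma~\ref{lem:path} bounds their Gromov products at $x_c$ by $a+2\delta$. Hence, in any order,
\[
 \gp{x_{w_2}}{x_{w_3}}{x_{w_1}}\geq d(x_c,x_{w_1})-2(a+2\delta)>9L.
\]
If all three were near $Y_v$, one such product would be at most $A+6L$ by (G2). So at most two candidates are near $Y_v$. As $b^2-2\geq b+1$, we can mark $b+1$ candidates that are not near $Y_v$. If $Y_v$ is undefined, mark any $b+1$ candidates. We call them the \emph{successors} of $v$.

Let $T$ be the subtree spanned by the marked vertices. By construction, no three successive marked vertices on a descending path are near the same $Y$. A simple path in $T$ with at least $6M$ edges contains a monotone subpath with $3M$ edges, and thus three such vertices. Its vertices therefore cannot all be near the same $Y$.

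\emph{The cones do not distort $T$.}
We claim that all $u,w\in T$ satisfy
\begin{equation}\label{eq:undistorted}
 (1-\eta)\lambda d(x_u,x_w)\leq\dot d(x_u,x_w)\leq\lambda d(x_u,x_w).
\end{equation}
Consider the $1$-Lipschitz function $\phi(x)=\gp x{x_w}{x_u}$. Along the path from $u$ to $w$, it increases from $0$ to $d(x_u,x_w)$, by Lemma~\ref{lem:path}, in steps of size at most $L$.

Suppose that $y,y'\in Y\in\mathcal Y_k$ and $\phi(y')-\phi(y)>10ML$. The vertices $v$ of this path with
\[
 \phi(y)+L\leq\phi(x_v)\leq\phi(y')-L
\]
form a subpath with at least $10M-4\geq6M$ edges. For such $v$, the inequality $\phi(y)\geq\min\{\gp y{x_v}{x_u},\phi(x_v)\}-\delta$ gives $\gp y{x_v}{x_u}\leq\phi(y)+\delta$. Consequently,
\[
 \gp{x_u}y{x_v}=d(x_u,x_v)-\gp y{x_v}{x_u}\geq\phi(x_v)-\phi(y)-\delta\geq L-\delta.
\]
Symmetrically, $\gp{y'}{x_w}{x_v}\geq L-\delta$. Lemma~\ref{lem:path} and \eqref{eq:hyperbolic} now give
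\[
 a+2\delta\geq\gp{x_u}{x_w}{x_v}\geq\min\{L-\delta,\gp y{y'}{x_v}\}-2\delta.
\]
Since $L\geq2a+100\delta$, we obtain $\gp y{y'}{x_v}\leq a+4\delta<L$, so $v$ is near $Y$ by (G2). This contradicts the preceding step.

Thus $\lambda\phi$ varies by at most $10ML\lambda\leq\eta$ on every $Y\in\mathcal Y_k$. By \eqref{eq:mu} and monotonicity of $\mu$, a cone step from $x$ to $x'$ has length at least $(1-\eta)\lambda|\phi(x)-\phi(x')|$. The same bound holds for an ordinary step. Summing along a chain from $x_u$ to $x_w$ proves \eqref{eq:undistorted}.

\emph{The new tree.}
Keep the root. Given a vertex $v$ of the new tree, descend from it in $T$ through each of its $b+1$ successors, and stop at the first marked vertex $w$ with $\lambda d(x_v,x_w)\geq200\delta$. These $b+1$ vertices are the new children of $v$. Since $\lambda ML\leq\delta$, they satisfy $\lambda d(x_v,x_w)\leq201\delta$. Label each new vertex by the image of its old label in $\Gamma_{k+1}$.

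Let $u,w$ be distinct new neighbors of $v$. The old paths from $v$ to $u$ and $w$ share at most one edge, so $\gp{x_u}{x_w}{x_v}\leq a+2\delta+L\leq2L$. The three points are at mutual $\dot d$-distance at most $402\delta$, so by (G3) these distances equal the distances between their images in $X_{k+1}$. By \eqref{eq:undistorted}, the new edges have length in $[199\delta,201\delta]$, and
\[
 \gp{\zeta x_u}{\zeta x_w}{\zeta x_v}\leq2\lambda L+201\eta\delta\leq\delta.
\]
We have obtained a $(b+1)$-tree of level $k+1$, with $a=\delta$.
\end{proof}

\begin{proposition}\label{prop:escape}
The labels of a $3$-tree of any level have infinitely many distinct images in $\Gamma/\Gamma^n$.
\end{proposition}

\begin{proof}
Suppose that $g\in\Gamma_k\setminus\{1\}$ and $|g|\leq2L$. Then $\dot d(o,go)\leq2\lambda L\leq\delta$. By (G3), the image of $g$ in $\Gamma_{k+1}$ is nontrivial and again has displacement at most $2L$. By induction, $g$ is nontrivial in $\Gamma/\Gamma^n$.

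The children of the root of a $b$-tree give distinct points at mutual distance at most $2L$. Their labels therefore have $b$ distinct images in $\Gamma/\Gamma^n$. Repeated application of Lemma~\ref{lem:prune} makes $b$ arbitrarily large.
\end{proof}

\subsection{Elements that almost fix a direction}

From now on, write $(x,y)=\gp xyo$.

\begin{lemma}\label{lem:direction}
For every $p\in X_k$, the subgroup
\[
 E_p=\bigl\langle g\in\Gamma_k:\ |g|\leq\delta,\ (p,gp)\geq A+\delta\bigr\rangle
\]
has finite image in $\Gamma/\Gamma^n$.
\end{lemma}

\begin{proof}
If $d(o,p)<A+\delta$, then $E_p$ is trivial. Otherwise, an almost geodesic path from $o$ to $p$ contains a point $x$ with $d(o,x)=A+\delta$ and $\gp opx\leq\delta$. Then $(x,p)\geq A$. Each of the finitely many generators $g$ satisfies $(gx,gp)\geq A-\delta$, so \eqref{eq:hyperbolic} gives $(x,gx)\geq A-3\delta$. Therefore
\[
 d(x,gx)\leq(A+\delta)+(A+2\delta)-2(A-3\delta)=9\delta.
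\]
By (G1), applied to $o$ and $x$, the group $E_p$ is virtually cyclic. Its periodic quotients are finite.
\end{proof}

\subsection{Construction of the witnesses}

\begin{proof}[Proof of Theorem~\ref{thm:witnesses}]
\emph{Choose the finite data.}
A nontrivial group is confined in itself, so $G$ is not locally finite. Let $S\subseteq G$ be a finite set generating an infinite subgroup. Since $G$ is infinite, we can choose $t_1,\ldots,t_{2N}\in G$ such that, for each $s\in P$, the $4N$ elements
\[
 s^{-e}t_j,\qquad e\in\{0,1\},\quad1\leq j\leq2N,
\]
are distinct. Let $Q$ consist of all elements $(s^{-e}t_j)^{-1}s^{-e'}t_{j'}$ with $s\in P$ and $(e,j)\neq(e',j')$. Take $Z$ from Lemma~\ref{lem:compact}.

Let $H_k$ be the preimage of $H$ in $\Gamma_k$; it maps onto $G$. Lift the $t_j$ and the elements of $P$, $S$ and $Z$ to $H_0$. Choose $k$ so large that the images of all these lifts in $H_k$ have displacement at most $\delta/100$. We denote these images by tildes and work in $X_k$.

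\emph{Choose a long element.}
The group $\langle\tilde S\rangle$ is infinite, so its orbits are unbounded. Multiplying by a generator changes displacement by at most $\delta$, so some $u\in\langle\tilde S\rangle$ satisfies $10A\leq|u|\leq10A+\delta$. Put $p=uo$ and $q=u^{-1}o$. By Lemma~\ref{lem:direction}, some $\sigma\in\tilde S$ lies outside $E_q$. Set $w=u\sigma u^{-1}$. Then
\[
 \gp o{w^{\pm1}o}p=(q,\sigma^{\pm1}q)<A+\delta,
\]
and hence
\begin{equation}\label{eq:long}
 (p,w^{\pm1}o)>9A-\delta,\qquad9A-\delta<|w|\leq20A+3\delta.
\end{equation}

\emph{Separate its translates.}
The image of $E_p\cap H_k$ in $G$ is a finite subgroup, so it misses $\gamma^{-1}Q\gamma$ for some $\gamma\in Z$. Define
\[
 \tilde y_i=\tilde t_i\tilde\gamma\,w\,\tilde\gamma^{-1}\tilde t_{N+i}^{-1}\qquad(1\leq i\leq N),
\]
and let $y_i$ be the image of $\tilde y_i$ in $G$.

Fix $s\in P$ and put $\alpha_{e,j}=\tilde s^{-e}\tilde t_j\tilde\gamma$. If $\alpha,\beta$ are two of these elements with different indices, then $|\alpha^{-1}\beta|\leq\delta$ and $\alpha^{-1}\beta\notin E_p$. It follows that $(\alpha p,\beta p)<A+2\delta$. For $p',p''\in\{wo,w^{-1}o\}$, the products $(\alpha p,\alpha p')$ and $(\beta p,\beta p'')$ exceed $8A$ by \eqref{eq:long}. Thus \eqref{eq:hyperbolic} gives
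\[
 (\alpha p',\beta p'')<A+4\delta.
\]
For a letter $z=y_i^{\pm1}$ and $e,e'\in\{0,1\}$, write $\tilde z=\tilde y_i^{\pm1}$ and
\[
 h(e,z,e')=\tilde s^{-e}\tilde z^{-1}\tilde s^{e'}.
\]
The point $h(e,z,e')o$ lies within $\delta$ of $\alpha_{e,i}wo$ if $z=y_i^{-1}$, and within $\delta$ of $\alpha_{e,N+i}w^{-1}o$ if $z=y_i$. Therefore
\begin{equation}\label{eq:steps}
 8A\leq|h(e,z,e')|\leq21A,\qquad
 \bigl(h(e_1,z_1,e_1')o,\ h(e_2,z_2,e_2')o\bigr)\leq2A,
\end{equation}
where the second inequality holds whenever $(e_1,z_1)\neq(e_2,z_2)$.

\emph{Unfold a branching subgraph.}
Suppose that the cell graph of an $s$-pairing has a $3$-branching subgraph $\Delta$, which we may take to be connected. Give each cell a base point $x$, so that the cell is $\{x\}$ or $\{x,sx\}$. A half-edge from the cell based at $x$ to the cell based at $x'$ has the form $(s^ex,z)$, with $zs^ex=s^{e'}x'$. Assign to it the element $h(e,z,e')$, whose image in $G$ is $x(x')^{-1}$. Opposite half-edges receive inverse elements, and distinct half-edges starting in one cell have distinct pairs $(e,z)$.

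Root the universal cover of $\Delta$ at a heavy vertex. Label each vertex $v$ by the product $g_v\in H_k$ of the assigned elements along the path from the root. If the root and $v$ cover the cells based at $x$ and $x'$, then $g_v$ maps to $x(x')^{-1}$. Since $\Delta$ and $R$ are finite, the labels have only finitely many images in $\Gamma/\Gamma^n$.

By \eqref{eq:steps}, Lemma~\ref{lem:path} applies with $a=2A$ to every simple path in the cover. A heavy vertex has at least three children. Every other vertex has at least one child, and all its neighbors are heavy. Starting from the root, we may therefore leave each chosen heavy vertex along three different descending edges and reach a new heavy vertex in one or two steps. The chosen vertices form a tree with edge lengths in $[8A,42A]$, in which the Gromov product of two neighbors at a vertex is at most $2A+2\delta$. This is a $3$-tree of level $k$, contradicting Proposition~\ref{prop:escape}.

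Hence $(y_1,\ldots,y_N)$ is $(s,3)$-sparse for every $s\in P$.
\end{proof}

\end{document}
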